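\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{Envy-Free Pricing in Large Markets:\\ A Short Proof and a Better Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anshelevich, Kar and Sekar proved that the optimal envy-free revenue can be approximated within a factor of $1.877$ in large unit-demand markets with convex production costs, provided that the inverse demand functions are log-concave and have a common peak. We give a short proof of this theorem that also improves the constant. The prices come from one convex program, and the analysis combines a tangent-line bound on the costs with an inequality in one variable.

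The resulting factor is $e^{1/e}\approx 1.445$. It holds even against a seller who may charge each buyer type its own price, and against that seller it is best possible. The same argument shows that the original algorithm has ratio exactly $\sqrt e\approx 1.649$, and it improves the $(e,2)$-bicriteria guarantee for revenue and welfare to $(2,2)$.
\end{abstract}

\section{Introduction}

How much revenue must a seller give up in order to post one easily computed price for each good? For unit-demand buyers in general, a logarithmic approximation is known~\cite{GHK}, and a constant factor is unlikely~\cite{CCKK}. Anshelevich, Kar and Sekar~\cite{AKS} identified a natural class of large markets in which a constant factor can be achieved. Their main theorem~\cite[Theorem~3.6]{AKS} gives an envy-free solution whose revenue is within a factor $4\sqrt e-2-e\approx1.877$ of the optimum.

Their proof runs an ascending-price procedure twice, with stopping parameters $k=e$ and $k=\sqrt e$. A perturbation argument shows that the optimal prices dominate those of the first run. The buyers are then divided into two classes, each run is compared with the optimum on each class, and the four estimates are balanced. These steps rely on a series of monotonicity and decomposition lemmas for min-cost flows. We show that one value of $k$ suffices, and that nothing needs to be known about the optimal prices.

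\subsubsection*{The Model}

A seller produces several items, each at a convex cost. Buyers are infinitesimal and are grouped into finitely many types. A buyer of type $i$ wants one unit of any item in a set $S_i$, and these sets are arbitrary. The values within a type are described by a log-concave inverse demand function, and the highest value $L$ is the same for every type. Each buyer takes a cheapest item in her set if it is worth its price to her.

\subsection{Our Results}

Call an envy-free solution a \emph{$k$-markup solution} if each item is priced a $1/k$ fraction of the way from its marginal cost to $L$. Our main result, Theorem~\ref{thm:main}, says that for $k\ge e^{1/e}$ every such solution earns at least $1/k$ of the optimal revenue. This gives an \emph{$e^{1/e}$-approximation algorithm} under the hypotheses of~\cite{AKS}, with or without limited supply. The proof has two parts.

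\begin{enumerate}
\item A $k$-markup solution is a competitive equilibrium of the market in which each cost $C_t(y)$ is replaced by $\frac1kLy+(1-\frac1k)C_t(y)$. One convex program therefore finds it.
\item Replacing every cost by its tangent line at this solution can only increase the revenue of a competing solution. Once the costs are linear the buyer types no longer interact, and it is enough to treat a single type facing a constant marginal cost.
\end{enumerate}

The proof consists of Lemmas~\ref{lem:program} and~\ref{lem:single} and Theorem~\ref{thm:main}. The rest of the paper gives complements. We show that the constant is tight against price discrimination (Proposition~\ref{prop:tight}) and that a $k$-markup solution has at least $1-1/k$ of the optimal welfare (Theorem~\ref{thm:welfare}). In Section~\ref{sec:ascending} we check that the ascending-price procedure also ends in a markup solution, so that our bounds apply to the original algorithm. No lemma of~\cite{AKS} is assumed, and the only optimization result we quote is the Karush--Kuhn--Tucker (KKT) theorem for linear constraints.

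\subsection{Related Work}

The closest work is~\cite{AKS}, and several of our ingredients come from it. The markup rule is its stopping criterion taken at equality. It also subtracts marginal costs from the demand functions, estimates the differences by log-concavity (Appendix~E there), and uses tangent lines to compare the costs of min-cost flows (Lemma~D.1 there). What we add is the convex program, and the direct comparison with an arbitrary allocation through Lemma~\ref{lem:single}. The same authors later studied a simpler rule that raises the welfare-maximizing prices to a fixed threshold~\cite{AKS16}. For log-concave demand, and under stronger assumptions on the costs, that rule approximates revenue within $2e$ and welfare within $2$. We know of no earlier simplification or improvement of the $1.877$ bound.

For one good with constant marginal cost, the rule with $k=2$ was proposed by Cohen, Perakis and Pindyck~\cite{CPP}. Bergemann, Castro and Weintraub~\cite{BCW} proved that this price earns half of the profit of third-degree price discrimination when the market segments have a common support and profits that are concave in the price. They bound each segment separately and add up. Our argument has the same form once the costs have been linearized.

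Obtaining equilibrium prices from a surplus-maximizing program is classical~\cite{Sam}. Our tangent-line bound is an instance of Fenchel duality, which Huang and Kim~\cite{HK} applied to welfare maximization with production costs.

\section{Model and Preliminaries}

There is a finite set $S$ of items and a finite set $B$ of buyer types, which we also call buyers. Type $i$ has a nonempty demand set $S_i\subseteq S$, a population $T_i>0$, and an inverse demand function $\lambda_i:[0,T_i]\to[0,\infty)$ that lists its members' values from highest to lowest. Item $t$ has a supply limit $Y_t\in(0,\infty]$ and a production cost $C_t$. The assumptions are as follows.

\begin{enumerate}
\item \emph{Monotone hazard rate.} Each $\lambda_i$ is continuous and non-increasing, and $\ln\lambda_i$ is concave where $\lambda_i>0$. We allow $T_i=\infty$ if $\lambda_i$ tends to $0$.
\item \emph{Uniform peak.} There is an $L>0$ with $\lambda_i(0)=L$ for all $i$. (In~\cite{AKS} it is called $\lambda^{max}$.)
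\item \emph{Convex costs.} Each $C_t$ is convex and continuously differentiable on $[0,Y_t]$, with derivative $c_t$. As is implicit in~\cite{AKS}, $C_t\ge0$ and $C_t(0)=0$. Hence $c_t\ge0$.
\end{enumerate}

\noindent\textbf{Allocations and Envy-Freeness:}
An \emph{allocation} $(x,y)$ consists of amounts $y_t(i)\ge0$ for $t\in S_i$, with totals $x_i=\sum_t y_t(i)\le T_i$ and $y_t=\sum_i y_t(i)\le Y_t$. Its cost is $C(y)=\sum_tC_t(y_t)$. A quantity $a\in[0,T_i]$ is a \emph{best response} of type $i$ to a price $v$ if
\[
\lambda_i(a)\ge v\ \text{ unless } a=0,
\qquad\text{and}\qquad
\lambda_i(a)\le v\ \text{ unless } a=T_i .
\]
This is the condition $\lambda_i(a)=v$, extended to prices at which nobody or everybody buys. Given prices $p$, let $\bar p_i=\min_{t\in S_i}p_t$. The solution $(p,x,y)$ is \emph{envy-free} if each $x_i$ is a best response to $\bar p_i$, and $y_t(i)>0$ only when $p_t=\bar p_i$. Its revenue and welfare are
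\[
\pi=\sum_i\bar p_ix_i-C(y),
\qquad
SW(x,y)=\sum_i\int_0^{x_i}\lambda_i-C(y).
\]

\noindent\textbf{Optimal Solutions:}
Let $\pi^{opt}$ be the optimal envy-free revenue. A seller who could quote a separate price to each type would earn
\[
\pi^{disc}=\sup_{(x,y)}\Big(\sum_i x_i\lambda_i(x_i)-C(y)\Big),
\]
where the supremum is over all allocations. Best responses satisfy $\bar p_ix_i\le x_i\lambda_i(x_i)$, so $\pi^{opt}\le\pi^{disc}$.

\medskip
\noindent\textbf{Marginal Costs:}
A number $q_t$ is a \emph{marginal cost} of item $t$ at $y_t$ if $q_t\ge c_t(y_t)$, with equality unless $y_t=Y_t$. Thus $q_t$ is simply $c_t(y_t)$ when the item is not sold out. In either case $q_t\ge0$, and convexity gives
\begin{equation}\label{eq:tangent}
q_tz-C_t(z)\le q_ty_t-C_t(y_t)\qquad\text{for all }z\in[0,Y_t].
\end{equation}

\section{Markup Pricing with Uniform Peak Valuations}

Fix a parameter $k>1$ and define the strictly increasing function
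\[
\phi(c)=c+\frac{L-c}{k}=\frac Lk+\Big(1-\frac1k\Big)c .
\]

\begin{definition}
A \emph{$k$-markup solution} is an envy-free solution $(p,x,y)$ in which $p_t=\phi(q_t)$ for every item $t$, where $q_t$ is a marginal cost of $t$ at $y_t$.
\end{definition}

Algorithm~\ref{alg:markup} finds such a solution by maximizing welfare under modified costs. As in~\cite{AKS}, we treat convex programs of this kind as efficiently solvable and do not track numerical precision.

\begin{algorithm}[htbp]
\caption{Markup Pricing with Parameter $k$}
\label{alg:markup}
\begin{algorithmic}[1]
\STATE Find an allocation $(x,y)$ that maximizes the concave function
\[
\sum_i\int_0^{x_i}\lambda_i\;-\;\sum_t\Big(\frac Lk\,y_t+\Big(1-\frac1k\Big)C_t(y_t)\Big).
\]
\STATE Let $(1-\frac1k)\eta_t$ be the KKT multiplier of the constraint $y_t\le Y_t$, with $\eta_t=0$ if $Y_t=\infty$.
\STATE Return $(x,y)$ with the prices $p_t=\phi(c_t(y_t)+\eta_t)$.
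\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:program}
Algorithm~\ref{alg:markup} returns a $k$-markup solution.
\end{lemma}

\begin{proof}
The objective is continuously differentiable in the variables $y_t(i)$. It has a maximizer even if some $T_i$ is infinite, because then $\lambda_i\to0$ while each unit is charged at least $L/k$. The constraints are linear, so the KKT conditions hold at a maximizer. They give numbers $\eta_t\ge0$ and $\nu_i\ge0$, which vanish unless $y_t=Y_t$ and $x_i=T_i$ respectively, such that for all $t\in S_i$,
\[
\lambda_i(x_i)-\nu_i\le\phi(c_t(y_t)+\eta_t)=p_t,
\qquad\text{with equality if }y_t(i)>0 .
\]
If $y_t(i)>0$, it follows that $p_t=\bar p_i\le\lambda_i(x_i)$. If $x_i<T_i$, it follows that $\lambda_i(x_i)\le\bar p_i$. So the solution is envy-free, and $q_t=c_t(y_t)+\eta_t$ is a marginal cost at $y_t$.
\end{proof}

The next lemma concerns a single type served at a constant marginal cost $r$. It says that no price earns more than $k$ times as much as the price $\phi(r)$.

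\begin{lemma}\label{lem:single}
Let $k\ge e^{1/e}$ and $r\ge0$, and let $a$ be a best response of type $i$ to the price $\phi(r)$. Then
\[
z\,(\lambda_i(z)-r)\le a\,(L-r)\qquad\text{for all }z\in[0,T_i].
\]
\end{lemma}

\begin{proof}
If $r\ge L$, the left side is at most $0$ and the right side equals $0$, since $r>L$ gives $\phi(r)>L$ and hence $a=0$. So let $r<L$. The claim is clear for $z\le a$, so let $z>a$.

Since $a<T_i$, we have $\lambda_i(a)\le\phi(r)<L$. Hence $a>0$ and $\lambda_i(a)=\phi(r)$. In terms of $f=\lambda_i-r$, this says that $f(a)=f(0)/k$. On the interval where $f>0$ the function $\ln f$ is concave, because it is obtained by applying the increasing concave function $s\mapsto\ln(e^s-r)$ to $\ln\lambda_i$. Beyond $a$ it therefore lies below the line through its values at $0$ and $a$, that is,
\[
f(z)\le f(0)\,k^{-z/a}.
\]
This bound also holds when $f(z)\le0$. Put $u=z/a$. Since $u\le e^{u/e}\le k^u$, we get $zf(z)\le af(0)\,uk^{-u}\le af(0)$.
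\end{proof}

\begin{theorem}\label{thm:main}
For $k\ge e^{1/e}$, the revenue $\pi$ of any $k$-markup solution satisfies
\[
\pi^{opt}\le\pi^{disc}\le k\,\pi .
\]
In particular, Algorithm~\ref{alg:markup} with $k=e^{1/e}$ returns an envy-free solution that approximates the optimal revenue within $e^{1/e}<1.445$.
\end{theorem}

\begin{proof}
Let $(p,x,y)$ be the solution and $q$ its marginal costs. Put
\[
r_i=\min_{t\in S_i}q_t,\qquad \sigma=\sum_t\big(q_ty_t-C_t(y_t)\big).
\]
Taking $z=0$ in \eqref{eq:tangent} shows that $\sigma\ge0$. Every allocation $(x',y')$ satisfies $\sum_ir_ix'_i\le\sum_tq_ty'_t$, so \eqref{eq:tangent} also gives
\begin{equation}\label{eq:linear}
\sum_i r_ix'_i-C(y')\le\sigma .
\end{equation}
As $\phi$ is strictly increasing, $\bar p_i=\phi(r_i)$, and in $y$ type $i$ receives only items with $q_t=r_i$. Hence \eqref{eq:linear} is an equality for $(x,y)$, and
\[
\pi=\sum_i(\bar p_i-r_i)\,x_i+\sigma=\frac1k\sum_i x_i(L-r_i)+\sigma .
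\]
For any allocation $(x',y')$, inequality \eqref{eq:linear} and Lemma~\ref{lem:single} now yield
\[
\sum_i x'_i\lambda_i(x'_i)-C(y')
\;\le\;\sum_i x'_i\big(\lambda_i(x'_i)-r_i\big)+\sigma
\;\le\;\sum_i x_i(L-r_i)+\sigma
\;\le\;k\,\pi. \qedhere
\]
\end{proof}

No algorithm can achieve a better constant against $\pi^{disc}$.

\begin{proposition}\label{prop:tight}
There is an instance with $\pi^{disc}=e^{1/e}\,\pi^{opt}>0$.
\end{proposition}

\begin{proof}
Take one item with zero cost and unlimited supply. Let $\lambda_1\equiv1$ on $[0,1-1/e]$, and let $\lambda_2(x)=e^{-x}$ on $[0,1]$. Serving everybody shows that $\pi^{disc}\ge1$. A price above $1$ sells nothing. A price $v\in(0,1]$ earns at most $v(1-1/e-\ln v)$, and this expression has maximum $e^{-1/e}$, attained at $v=e^{-1/e}$. So $\pi^{disc}\ge e^{1/e}\pi^{opt}$, and Theorem~\ref{thm:main} gives equality.
\end{proof}

\subsection{Approximating Revenue and Welfare Together}

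Inequality \eqref{eq:linear} also separates the welfare into one term for each type.

\begin{theorem}\label{thm:welfare}
For $k>1$, every $k$-markup solution has at least $1-1/k$ of the optimal welfare. For $k\ge e^{1/e}$ it is therefore a $(k,\frac k{k-1})$-bicriteria approximation to revenue and welfare. In particular, $k=2$ gives a $(2,2)$-approximation.
\end{theorem}

\begin{proof}
Define $r_i$ and $\sigma$ as above, and let $f_i=\lambda_i-r_i$. We claim that
\[
\int_0^zf_i\le\frac k{k-1}\int_0^{x_i}f_i\qquad\text{for all }z\in[0,T_i].
\]
If $r_i\ge L$, the left side is at most $0$ and the right side equals $0$, since $x_i>0$ forces $r_i=\lambda_i(x_i)=L$. If $r_i<L$, then $f_i>0$ on $[0,x_i]$, which settles the case $z\le x_i$. For $z>x_i$ we have $x_i>0$ and $f_i(x_i)=f_i(0)/k$, as in Lemma~\ref{lem:single}. By concavity of $\ln f_i$, the function $g(s)=f_i(0)k^{-s/x_i}$ lies below $f_i$ on $[0,x_i]$ and above it afterwards. The claim follows from
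\[
\int_{x_i}^zf_i\le\int_{x_i}^\infty g=\frac1{k-1}\int_0^{x_i}g\le\frac1{k-1}\int_0^{x_i}f_i .
\]
Since $\sigma\ge0$ and \eqref{eq:linear} is an equality for $(x,y)$, every allocation $(x',y')$ satisfies
\[
SW(x',y')\le\sum_i\int_0^{x'_i}f_i+\sigma
\le\frac k{k-1}\Big(\sum_i\int_0^{x_i}f_i+\sigma\Big)=\frac k{k-1}\,SW(x,y). \qedhere
\]
\end{proof}

\section{Analysis of the Ascending-Price Procedure}\label{sec:ascending}

The approximation result is already complete. This section shows that it also applies to the particular algorithm of~\cite{AKS}. That algorithm is stated in terms of the derivatives $c_t$ and is not specified at a binding supply limit, so here we take all $Y_t=\infty$. Limited supply is covered by Algorithm~\ref{alg:markup}.

The procedure starts from a welfare-maximizing allocation $(x^*,y^*)$ with the prices $p^*_t=c_t(y^*_t)$. This solution is envy-free, by the KKT argument of Lemma~\ref{lem:program} with $1/k$ replaced by $0$. A clock $\tau$ then rises from $\min_tp^*_t$ under three rules.
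\begin{enumerate}
\item The items with $p^*_t=\tau$ \emph{enter} the active set, together with the buyers who use them in $y^*$.
\item Active items are priced at $\tau$. Active buyers best-respond to $\tau$, and their demand is met by a minimum-cost allocation of the active items.
\item As soon as any active items satisfy $\tau\ge\phi(c_t(y_t))$, they \emph{exit}, together with the buyers who use them. Their prices and allocations are then frozen.
\end{enumerate}
Items with $p^*_t\ge L$ satisfy the stopping rule from the start, and they keep their initial price and allocation. Those with $p^*_t>L$ are unsold.

\begin{proposition}\label{prop:ascending}
For $k>1$ the procedure returns an envy-free solution. It becomes a $k$-markup solution when each item with $p^*_t>L$ is repriced at $\phi(p^*_t)$.
\end{proposition}

\begin{proof}
Buyers with $\bar p^*_i\ge L$ are not affected by the procedure. Every other buyer has $x^*_i>0$ and enters at $\tau=\bar p^*_i$, no later than any item of $S_i$. We follow the run while $\tau<L$, and check below that it ends in this range. By log-concavity, $\lambda_i$ is strictly decreasing where its values lie in $(0,L)$. So for $0<\tau<L$ the best response to $\tau$ is unique and positive, and it is continuous and non-increasing in $\tau$.

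\emph{The least marginal cost.} In the current allocation $y$, let $\mu$ be the least marginal cost of an active item, and let $U$ be the set of active items that attain it. Because $y$ has minimum cost,
\begin{equation}\label{eq:closed}
\text{every active buyer with }S_i\cap U\ne\emptyset\text{ is served entirely from }U.
\end{equation}
Any other allocation $y'$ of the same demand to the active items therefore has $\sum_{t\in U}y'_t\le\sum_{t\in U}y_t$, and so $c_t(y'_t)\le\mu$ for some $t\in U$. Thus
\begin{equation}\label{eq:maxmin}
\mu=\max_{y'}\ \min_{t\text{ active}}c_t(y'_t).
\end{equation}
Describe $y'$ by the proportions in which each buyer splits her demand. Then \eqref{eq:maxmin} maximizes a continuous function of $\tau$ and these proportions over a fixed compact set. So $\mu$ is continuous in $\tau>0$ while the active set is unchanged.

\emph{Items exit at equality.} We claim that $\tau\le\phi(\mu)$ whenever some item is active. This is automatic for $\tau\le L/k$. By continuity it persists while the clock rises, since equality triggers an exit. When the active set changes, \eqref{eq:maxmin} shows that it is enough to exhibit one allocation $y'$ with $\tau\le\phi(c_t(y'_t))$ for all active $t$. At an entry, extend the current allocation by $y^*$ on the new items, which have $\phi(c_t(y^*_t))=\phi(\tau)>\tau$. At an exit, the departing items are exactly those of $U$, and by \eqref{eq:closed} the departing buyers use no other item, so the remaining allocation will do. This proves the claim. It follows that each item exits at the price $\phi(c_t(y_t))$.

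\emph{Envy-freeness.} By \eqref{eq:closed}, a buyer exits together with the first item of $S_i$ to exit, and she uses only items that exit at that moment. She therefore pays the lowest final price in $S_i$, and her demand is a best response to it.

\emph{Termination.} For the same reason, the items that an active buyer used in $y^*$ are all still active. Her demand is at most $x^*_i$. Summing over the active buyers shows that some active item has $y_t\le y^*_t$, and so $\tau\le\phi(\mu)\le\phi(p^*_t)$. Thus no item is active after the clock passes $\max\{\phi(p^*_t):p^*_t<L\}$, which is less than $L$.

It remains to consider the items with $p^*_t\ge L$. If $p^*_t=L$, then $p^*_t=\phi(p^*_t)$ already. If $p^*_t>L$, then $\phi(p^*_t)>L$ too, so repricing this unsold item preserves envy-freeness.
\end{proof}

The repricing changes neither revenue nor welfare. We obtain Theorems~3.6 and~3.7 of~\cite{AKS} with better constants.

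\begin{corollary}
The algorithm that returns the more profitable of the runs with $k=e$ and $k=\sqrt e$ produces an envy-free solution, and its approximation ratio is exactly $\sqrt e<4\sqrt e-2-e$. The run with $k=e$ is an $(e,\frac e{e-1})$-bicriteria approximation.
\end{corollary}

\begin{proof}
Since $e>\sqrt e>e^{1/e}$, the upper bounds follow from Proposition~\ref{prop:ascending} and Theorems~\ref{thm:main} and~\ref{thm:welfare}. For the lower bound, take one item with zero cost and one type with $\lambda_1\equiv L$ on $[0,1]$. The optimal revenue is $L$, and the run with parameter $k$ earns $L/k$.
\end{proof}

\section{Conclusion}

The common peak allows one markup function to serve every buyer type. A convex program enforces that markup on all items at once, and tangent lines reduce the analysis to a single type. The resulting factor $e^{1/e}$ is exactly the worst-case gain from price discrimination in these markets. We do not know whether an efficient algorithm can do better against the envy-free optimum. By Proposition~\ref{prop:tight}, its analysis would need a sharper upper bound than $\pi^{disc}$.

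\end{document}
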